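\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[subsection]{Notation}
\numberwithin{equation}{subsection}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\sdeg}{\operatorname{sdeg}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\nor}{\operatorname{nor}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mld}{\operatorname{mld}}
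\newcommand{\bir}{\dashrightarrow}
\newcommand{\topic}[1]{\medskip\noindent{\textbf{\textsf{#1}}}}

\title{A short proof of the boundedness of Stein degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Birkar and Qu bounding the Stein
degree of horizontal boundary divisors on generalised log Calabi-Yau
fibrations over any field of characteristic zero. The bound has the form
$C_d/t$, where $d$ is the relative dimension and $t$ is the coefficient of
the divisor, and its order in $t$ is optimal. The same argument treats
vertical divisors on Fano type fibrations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents


\section{\bf Introduction}

\topic{A linear bound for Stein degree.}
The \emph{Stein degree} $\sdeg(S/Z)$ of a projective surjective morphism of
varieties $S\to Z$ is the degree of the finite part of its Stein
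factorisation. In characteristic zero, if $S^{\nor}$ denotes the
normalisation, $\sdeg(S^{\nor}/Z)$ counts the irreducible components of the
geometric generic fibre.

Birkar \cite[Conjectures~1.16 and~1.17]{Bir22} predicted that the Stein degree
of a horizontal boundary divisor on a log Calabi-Yau fibration is controlled by
the dimension and by the coefficient of the divisor. Birkar and Qu proved this
for generalised pairs, first over algebraically closed fields of characteristic
zero \cite{BQ25}, and then uniformly over all fields of characteristic zero
\cite[Theorem~1.1]{BQ26}. The case of usual projective pairs with rational
coefficients was obtained independently in \cite{OAI26}. We give a new proof of
the general theorem, in a sharper form. The terminology is recalled in
\S\ref{ss-pairs}.

\begin{theorem}\label{thm-horizontal}
For each $d\in\NN$ there is a constant $C_d\in\NN$ with the following property.

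Suppose that $(X,B+\bM)\to Z$ is a generalised log Calabi-Yau fibration of
relative dimension $d$ over any field of characteristic zero, and that $S$ is a
horizontal$/Z$ prime divisor on $X$ with $\coeff_SB\ge t>0$. Then
\[ \sdeg(S^{\nor}/Z)\le \frac{C_d}{t}. \]
\end{theorem}

Thus \cite[Theorem~1.1]{BQ26} holds with $N_h(d,t)=\lfloor C_d/t\rfloor$. The
order of growth in $t$ cannot be improved. Indeed, for $n\ge d+1$, the
hyperplanes $\sum_{i=0}^d\alpha^ix_i=0$ with $\alpha^n=2$ are in general
position, and their union is a prime divisor $S$ on $\PP^d_{\QQ}$. The pair
$(\PP^d_{\QQ},\frac{d+1}{n}S)$ is log Calabi-Yau, and $S^{\nor}$ has Stein
degree $n$ over $\QQ$.

The same constants work for vertical divisors.

\begin{theorem}\label{thm-vertical}
Suppose that $(X,B+\bM)\to Z$ is a Fano type generalised log Calabi-Yau
fibration over any field of characteristic zero. Let $S$ be a vertical$/Z$
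prime divisor on $X$, with image $T\subset Z$, such that
\begin{itemize}
\item[\emph{(1)}] $\coeff_SB\ge t>0$, and
\item[\emph{(2)}] $\dim S-\dim T\le d$.
\end{itemize}
Then
\[ \sdeg(S^{\nor}/T)\le \frac{C_d}{t}. \]
\end{theorem}

If $T$ is a divisor, then $\dim S-\dim T$ is the relative dimension of
$X\to Z$, and we recover \cite[Theorem~1.2]{BQ26}. For $T$ of higher
codimension, a bound in terms of $\dim X$ and $t$ was deduced from \cite{BQ26}
by Jiang and Qu \cite[Theorem~1.2]{JQ26}.

\topic{Residue degree of closed points.}
Write $\mld_x(X,B)$ for the infimum of the log discrepancies of the prime
divisors over $X$ with centre $x$. We also get the following form of
\cite[Theorem~1.3]{BQ26}.

\begin{theorem}\label{thm-residue}
Suppose that $(X,B)$ is a geometrically integral projective lc pair of
dimension $d$ over a field $k$ of characteristic zero, with
$K_X+B\sim_{\RR}0$. If $x\in X$ is a closed point and $\mld_x(X,B)\le t<1$,
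then
\[ [k(x):k]\le \frac{C_d}{1-t}. \]
\end{theorem}

\topic{Sketch of the proof.}
Passing to the generic fibre, we have to bound the number $\nn(S)$ of geometric
components of a divisor $S$ on a projective variety. We use induction on
dimension and three observations.
\begin{itemize}
\item[(a)] On a $\QQ$-factorial klt pair, it is enough to find one subvariety
$T\subseteq S$ with $\nn(T)$ bounded. This follows by adjunction to a plt
blow-up of $T$ (Proposition~\ref{prop-local}).
\item[(b)] Among the klt log Calabi-Yau models on which $S$ is big and has
coefficient $\ge t$, choose one, say $V$, having the fewest divisors $E$ with
$a(E,V,0)<\frac12$. We can assume that $V$ has Picard number one. Each such $E$
has its centre inside $S$, since otherwise extracting $E$ would give a better
model.
\item[(c)] Extract all these divisors. The result is $\frac12$-lc, and its
anti-canonical class is a positive combination of $S$ and the extracted
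divisors. On a Mori fibre space one of them is horizontal, so by the BAB
theorem it has boundedly many geometric components. Its centre on $V$ is the
required $T$.
\end{itemize}

\topic{Comparison with earlier work.}
The proof in \cite{BQ26} treats the horizontal and vertical statements by a
joint induction. It first develops, over non-closed fields, the minimal model
program (MMP) for generalised pairs, the canonical bundle formula and bounded
complements, and it also uses effective birationality and Hilbert schemes. The
proof in \cite{OAI26} is shorter. It descends a bounded complement to the
ground field, and bounds Galois orbits of valuations using families of log
resolutions, the Galois action on the Picard lattice and descent of a
polarisation. Both proofs need a separate argument for the case where $S$
becomes vertical on a Mori fibre space.

None of these steps occurs here, because by (a) and (b) it does not matter what
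the last MMP does to $S$. Besides Kawamata--Viehweg vanishing and plt
adjunction, we use two theorems on which both earlier proofs also rest: the MMP
for klt pairs with rational coefficients, and the BAB theorem. The latter is
needed only for $\frac12$-lc varieties, and only to bound a degree.
(Complements do enter the proof of the BAB theorem, which we take as given.) No
result of \cite{Bir22,BQ25,BQ26,JQ26,OAI26} is used.

Several ideas are borrowed. The opening reduction to a Mori fibre space on
which $S$ is relatively ample comes from \cite{BQ25}. The plan of first finding
some divisor of bounded Stein degree on another model goes back to
\cite[\S3]{Bir22}. Counting the components of $S$ along its intersection with a
divisor of coefficient one appears in \cite[\S7]{BQ26} and \cite[\S4]{OAI26};
Lemma~\ref{lem-adjunction} is a version that loses no constant. The
construction in Proposition~\ref{prop-local} is the usual one for plt blow-ups
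\cite[Lemma~1]{Xu14}, with geometric irreducibility coming from the
Koll\'ar--Shokurov connectedness argument as in \cite{Kol07,HX09}. The work
closest to that proposition is \cite{JQ26}, where plt blow-ups and adjunction
are used to derive local statements from the theorems of \cite{BQ26}. Counting
divisors of small log discrepancy is in the spirit of Shokurov's difficulty
\cite{Sho85}. What is new is the choice of model in (b), its combination with
(a) and (c) to close the induction, and the resulting linear bound.


\section{\bf Preliminaries}

\subsection{Varieties and base change}\label{ss-varieties}

(1)
Throughout, $k$ is a field of characteristic zero, with algebraic closure
$\bar k$. A \emph{variety} is an integral quasi-projective $k$-scheme; we do not
ask it to be geometrically integral. A \emph{contraction} is a projective
morphism $f\colon X\to Z$ of normal varieties with $f_*\OO_X=\OO_Z$. Log
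resolutions are projective, and the components of a simple normal crossing
(snc) divisor are smooth. Prime divisors, $\QQ$-factoriality and Picard numbers
are understood over $k$.

\medskip
(2)
Extension of scalars to $\bar k$ preserves normality, reducedness and log
resolutions. Hence it preserves coefficients and log discrepancies. It also
preserves ampleness, nefness and bigness. The same is true of passage to a
generic fibre. In particular, the negativity lemma \cite[Lemma~3.39]{KM98} and
relative Kawamata--Viehweg vanishing \cite[Theorem~1-2-3]{KMM87} hold over $k$.

By a \emph{general member} of an ample $\QQ$-divisor $A$ we mean $\frac1mH$,
where $m$ is large and divisible and $H$ is general in a very ample subsystem of
$|mA|$. As $k$ is infinite, $H$ can be chosen over $k$. By Bertini's theorem,
adding a general member to a klt boundary gives a klt boundary.

\medskip
(3)
Let $\pi\colon Y\to X$ be a projective birational morphism of normal varieties,
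with $X$ $\QQ$-factorial, and let $H$ be ample on $Y$. Then $G=\pi^*\pi_*H-H$
is exceptional$/X$, $-G$ is ample$/X$, and $G\ge0$ by the negativity lemma. So
every contracted curve lies in $\Supp G$. Since the fibres of $\pi$ are
connected, each closed fibre of positive dimension lies in the union of the
exceptional divisors.

\subsection{Geometric components}

For a dominant rational map $V\bir U$ of varieties, let $\nn(V/U)$ be the degree
over $K(U)$ of the algebraic closure of $K(U)$ in $K(V)$. This number depends
only on the function fields. It equals the number of irreducible components of
the geometric generic fibre, and these components form a single Galois orbit.
If $V\to U$ is a projective surjective morphism, then
\[ \nn(V/U)=\sdeg(V^{\nor}/U). \]
We put $\nn(V)\coloneqq\nn(V/\spec k)$.

\begin{lemma}\label{lem-tower}
For a dominant rational map $V\bir U$ of varieties,
\[ \nn(U)\le\nn(V)\le\nn(V/U)\,\nn(U). \]
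The second inequality is an equality if $\dim U=0$.
\end{lemma}

\begin{proof}
Let $k_U\subseteq k_V$ be the algebraic closures of $k$ in $K(U)$ and $K(V)$.
The inclusion gives the first inequality. The extension $K(U)/k_U$ is regular,
so the subfield $k_VK(U)$ of $K(V)$ has degree $[k_V:k_U]$ over $K(U)$. Thus
$[k_V:k_U]\le\nn(V/U)$. If $\dim U=0$, then $K(U)=k_U$ and equality holds.
\end{proof}

\subsection{Pairs and fibrations}\label{ss-pairs}

We follow \cite{KM98} for singularities of pairs, except that $a(E,X,\Delta)$
denotes the \emph{log} discrepancy. A \emph{$\QQ$-pair} is a pair whose boundary
is an effective $\QQ$-divisor. A variety $X$ is \emph{$\frac12$-lc} if
$a(E,X,0)\ge\frac12$ for every prime divisor $E$ over $X$.

Let $X\to Z$ be a contraction. A \emph{generalised pair} $(X,B+\bM)$ over $Z$
\cite{BZ16} is given by an $\RR$-divisor $B\ge0$ and a b-divisor $\bM$ which
descends to a nef$/Z$ $\RR$-divisor on some resolution of $X$, subject to
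$K_X+B+\bM_X$ being $\RR$-Cartier. On any log resolution $\mu\colon W\to X$ to
which $\bM$ descends, write
\begin{equation}\label{eq-pullback}
K_W+B_W+\bM_W=\mu^*(K_X+B+\bM_X),
\end{equation}
and set $a(E,X,B+\bM)\coloneqq1-\coeff_EB_W$. We call $(X,B+\bM)\to Z$ a
\emph{generalised log Calabi-Yau fibration} if all these numbers are $\ge0$ and
$K_X+B+\bM_X\sim_{\RR}0/Z$.

The fibration is \emph{of Fano type} if, in addition, there is a klt $\QQ$-pair
$(X,\Omega)$ with $-(K_X+\Omega)$ ample$/Z$. Equivalently, there is a klt pair
$(X,\Gamma)$ with $\Gamma$ big$/Z$ and $K_X+\Gamma\sim_{\RR}0/Z$; see
\cite[\S2.10]{Bir19}.

\subsection{MMP over non-closed fields}\label{ss-mmp}

The following theorem is due to \cite{BCHM10} when $k=\bar k$. For arbitrary
$k$, see \cite[Theorem~A and \S\S21--22]{LM26}, and also the survey
\cite{Pro21}.

\begin{theorem}\label{thm-mmp}
Let $(X,\Delta)$ be a klt $\QQ$-pair and $X\to Z$ a contraction.
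\begin{itemize}
\item[\emph{(1)}] Assume that $X$ is $\QQ$-factorial. If $K_X+\Delta$ is not
pseudo-effective$/Z$, some $(K_X+\Delta)$-MMP over $Z$ ends with a Mori fibre
space. If $K_X+\Delta$ is pseudo-effective$/Z$ and $\Delta$ is big$/Z$, some
$(K_X+\Delta)$-MMP over $Z$ ends with a minimal model. The steps preserve
$\QQ$-factoriality and do not decrease the log discrepancies of the pair.
\item[\emph{(2)}] Let $\mcF$ be a finite set of exceptional prime divisors $E$
over $X$ with $a(E,X,\Delta)\le1$. There is a projective birational morphism
$Y\to X$ from a normal $\QQ$-factorial variety whose exceptional divisors are
exactly the members of $\mcF$.
\end{itemize}
\end{theorem}

Let $X\bir X'$ be a sequence of steps of an MMP over $Z$ as in (1). The pushdown
of a big$/Z$ divisor is big$/Z$. If $D\equiv0/Z$, then by the negativity lemma
$D$ and its pushdown have the same pullback to a common resolution. So a usual
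or generalised log Calabi-Yau structure over $Z$ passes from $X$ to $X'$ with
the same log discrepancies. In particular, being of Fano type over $Z$ is
preserved. These properties also pass to a small $\QQ$-factorialisation, which
is the case $\mcF=\emptyset$ of (2).

\subsection{Boundedness of Fano varieties}

The BAB theorem \cite[Theorem~1.1]{Bir21} gives, for each $d$, a number
$r\in\NN$ such that every $\frac12$-lc Fano variety $F$ of dimension $e\le d$
over an algebraically closed field of characteristic zero has a very ample
divisor $H$ with $H^e\le r$. The value of $r$ for $\mathbb C$ works for every
such field. Indeed, $F$ is defined over an algebraically closed subfield which
embeds into $\mathbb C$, and a projective embedding over $\mathbb C$ spreads out
and specialises to one of the same degree over that subfield. Put
\[ R_d\coloneqq(d-1)r+2. \]

\begin{lemma}\label{lem-bab}
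Let $Y\to U$ be a contraction of relative dimension $1\le e\le d$, where $Y$ is
$\QQ$-factorial and $\frac12$-lc, and $-K_Y$ is ample$/U$. If
$0\le D\equiv-K_Y/U$, then each horizontal$/U$ component $P$ of $D$ satisfies
\[ \coeff_PD\cdot\nn(P/U)\le R_d. \]
\end{lemma}

\begin{proof}
The geometric generic fibre $F$ is a $\frac12$-lc Fano variety; take $H$ on $F$
as above. The intersection of $e-1$ general members of $|H|$ is a smooth curve
in the smooth locus of $F$, say of genus $g$. By adjunction,
\[ D|_F\cdot H^{e-1}=-K_F\cdot H^{e-1}=(e-1)H^e+2-2g\le R_d. \]
Now $P|_F$ is a sum of $\nn(P/U)$ prime divisors, each of degree at least one.
\end{proof}

\subsection{Divisorial adjunction}\label{ss-adjunction}

Let $(Y,E+\Gamma)$ be a plt $\QQ$-pair with $E=\lfloor E+\Gamma\rfloor$. Then
$E$ is normal, and the different $\Gamma_E$ defines a klt pair with
\[ K_E+\Gamma_E\sim_{\QQ}(K_Y+E+\Gamma)|_E; \]
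see \cite[\S4.1 and Theorem~4.16]{Kol13}. The different commutes with extension
of scalars.

Over $\bar k$, its coefficients are given by Shokurov's formula
\cite[Proposition~3.9 and Corollary~3.10]{Sho92}. Write
$\Gamma=\sum\gamma_i\Gamma_i$, and let $J$ be a prime divisor on $E$. There is
an $m\in\NN$ such that each $m\Gamma_i$ is Cartier at the generic point of $J$,
and
\begin{equation}\label{eq-different}
\coeff_J\Gamma_E=1-\frac{1-\sigma}{m},
\qquad \sigma\coloneqq\sum l_i\gamma_i,
\end{equation}
where $l_i$ is the order of $m\Gamma_i|_E$ along $J$. Note that $l_i\ge1$
whenever $J\subset\Gamma_i$.

\begin{lemma}\label{lem-adjunction}
Let $(Y,E+\Gamma)$ be a $\QQ$-factorial plt $\QQ$-pair over $k$ such that
$E=\lfloor E+\Gamma\rfloor$ is prime. Let $S$ be a prime divisor with
$\coeff_S\Gamma\ge t>0$, and let $J$ be an irreducible component of $S\cap E$.
Then $J$ is a prime divisor on $E$, and
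\[ t\,\nn(S)\le\coeff_J\Gamma_E\cdot\nn(J). \]
\end{lemma}

\begin{proof}
As $S$ is $\QQ$-Cartier, $J$ has codimension one in $E$. The Galois group of
$\bar k/k$ is transitive on the components of $S_{\bar k}$ and on those of
$J_{\bar k}$. Hence each component of $S_{\bar k}$ contains a component of
$J_{\bar k}$, and each component of $J_{\bar k}$ lies on the same number $q$ of
components of $S_{\bar k}$. This gives $\nn(S)\le q\,\nn(J)$.

Apply \eqref{eq-different} to a component of $J_{\bar k}$. We have
$\sigma\ge qt$, and $\sigma<1$ because $(E,\Gamma_E)$ is klt. Therefore
$\coeff_J\Gamma_E\ge\sigma\ge qt$.
\end{proof}


\section{\bf Stein degree of divisors containing a fibre}

We prove Theorem~\ref{thm-horizontal} in a form which allows $S$ to be
exceptional over $X$.

\begin{notation}
For an integer $d\ge0$, let $\mcH(d)$ be the following statement. There is a
$C_d\in\NN$ such that
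\[ \big(1-a(S,X,B+\bM)\big)\,\nn(S/Z)\le C_d \]
whenever $(X,B+\bM)\to Z$ is a generalised log Calabi-Yau fibration of relative
dimension $\le d$ over a field of characteristic zero, and $S$ is a prime
divisor over $X$ which dominates $Z$.

In relative dimension zero there is no such $S$, so $\mcH(0)$ holds with
$C_0=1$.
\end{notation}

For Theorem~\ref{thm-horizontal} we only need the case $X=Z$ of the next
result, in which $T$ is any subvariety of $S$. The general case has the same
proof and will give Theorem~\ref{thm-vertical}.

\begin{proposition}\label{prop-local}
Assume $\mcH(d-1)$. Let $f\colon(X,B+\bM)\to Z$ be a Fano type generalised log
Calabi-Yau fibration, where $X$ is $\QQ$-factorial and $\dim X\le d$. Let $S$
be a component of $B$, and let $T\subset Z$ be a closed subvariety such that
$f^{-1}(T)\subseteq S$ as sets. Then
\[ \coeff_SB\cdot\nn(S)\le C_{d-1}\,\nn(T). \]
\end{proposition}

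\begin{proof}
Fix $0<\epsilon<1$ and put $t\coloneqq(1-\epsilon)\coeff_SB$. It is enough to
prove $t\,\nn(S)\le C_{d-1}\nn(T)$. We are free to shrink $Z$ around the generic
point of $T$.

\medskip
\emph{Step~1}.
In this step, we single out a divisor $E$ over $T$ by tie breaking.

Take a klt $\QQ$-pair $(X,\Omega)$ with $L\coloneqq-(K_X+\Omega)$ ample$/Z$. Let
$\mu\colon W\to X$ be a resolution such that
\begin{itemize}
\item $\bM$ descends to $W$,
\item the ideal of $T$ generates an invertible ideal sheaf $\OO_W(-F)$, and
\item $F$, the exceptional locus of $\mu$, and the birational transforms of $B$
and $\Omega$ are supported on an snc divisor $\Sigma$.
\end{itemize}
Put $h\coloneqq f\circ\mu$. After shrinking, $Z$ is affine, $T$ is normal, and
each component of $F$ maps onto $T$. Note that $F\ne0$, and that $\OO_W(-F)$ is
globally generated, so $-F$ is nef$/Z$.

Define $B_W$ by \eqref{eq-pullback}, write $K_W+\Omega_W=\mu^*(K_X+\Omega)$, and
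set
\[ \Theta_0\coloneqq(1-\epsilon)B_W+\epsilon\Omega_W. \]
The coefficients of $\Theta_0$ are $<1$, we have $\mu_*\Theta_0\ge tS$, and
\[ -(K_W+\Theta_0)\sim_{\RR}(1-\epsilon)\bM_W+\epsilon\mu^*L/Z. \]
By \S\ref{ss-varieties}(3), there is an exceptional$/X$ divisor $G\ge0$ with
$-G$ ample$/X$. For $0<\eta\ll1$, the divisor $-(K_W+\Theta_0+\eta G)$ is
ample$/Z$, and the coefficients of $\Theta_0+\eta G$ are $<1$. Both conditions
are open. So by slightly increasing the coefficients of $\Theta_0+\eta G$ along
$\Sigma$, we get a $\QQ$-divisor $\Theta_1\ge\Theta_0$ which satisfies both
conditions and for which the positive numbers
\[ \frac{1-\coeff_P\Theta_1}{\coeff_PF},\qquad P\text{ a component of }F, \]
are pairwise distinct. Let $\lambda$ be the smallest one, attained at $P=E$, and
put $\Theta\coloneqq\Theta_1+\lambda F$. Then $\Theta$ is a $\QQ$-divisor
supported on $\Sigma$, and
\begin{itemize}
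\item $E$ has coefficient one in $\Theta$, while all other coefficients are
$<1$,
\item $\mu_*\Theta\ge tS$, and
\item $-(K_W+\Theta)$ is ample$/Z$.
\end{itemize}

\medskip
\emph{Step~2}.
In this step, we show that $\nn(E/T)=1$.

We can write $\lfloor\Theta\rfloor=E-N$, where $N\ge0$ is exceptional$/X$ and
$E$ is not a component of $N$. Since
\[ N-E=K_W+(\Theta-\lfloor\Theta\rfloor)-(K_W+\Theta), \]
Kawamata--Viehweg vanishing gives $R^1h_*\OO_W(N-E)=0$. Thus
\[ \OO_Z=h_*\OO_W(N)\longrightarrow h_*\OO_E(N|_E) \]
is surjective. This map factors as
$\OO_Z\to\OO_T\hookrightarrow h_*\OO_E\hookrightarrow h_*\OO_E(N|_E)$, so
$h_*\OO_E=\OO_T$. As $E$ is smooth, we get $\nn(E/T)=1$.

If $E$ is the birational transform of $S$, then $\nn(S)=\nn(T)$ by
Lemma~\ref{lem-tower}, and we are done because $t\le1\le C_{d-1}$. Since
$\mu(E)\subseteq f^{-1}(T)\subseteq S$, we can therefore assume that $E$ is
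exceptional$/X$.

\medskip
\emph{Step~3}.
In this step, we extract $E$ and apply induction to it.

As $Z$ is affine, $-(K_W+\Theta)$ is ample. Let $A$ be a general member of it,
and put $\Delta\coloneqq\mu_*(\Theta+A)\ge tS$. Then $K_X+\Delta\sim_{\QQ}0$ and
$K_W+\Theta+A=\mu^*(K_X+\Delta)$. Hence $(X,\Delta)$ is lc, and $E$ is the only
divisor over $X$ with log discrepancy zero. Since $X$ is klt, for a small
rational $\delta>0$ the pair $(X,(1-\delta)\Delta)$ is klt, and $E$ has log
discrepancy $\delta\,a(E,X,0)\le1$ with respect to it. By
Theorem~\ref{thm-mmp}(2), there is a projective birational morphism
$\pi\colon Y\to X$, with $Y$ $\QQ$-factorial, whose only exceptional divisor
$E_Y$ is the birational transform of $E$. Write
\[ K_Y+E_Y+\Gamma=\pi^*(K_X+\Delta)\sim_{\QQ}0. \]
The pair $(Y,E_Y+\Gamma)$ is plt with $\lfloor\Gamma\rfloor=0$, and
$\Gamma\ge tS_Y$, where $S_Y$ is the birational transform of $S$. Both $E_Y$ and
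$T$ are normal and $\nn(E_Y/T)=1$, so $E_Y\to T$ is a contraction. By
\S\ref{ss-adjunction}, $(E_Y,\Gamma_{E_Y})\to T$ is a log Calabi-Yau fibration.
Its relative dimension is $\le d-1$.

By \S\ref{ss-varieties}(3), the fibre of $\pi$ over each closed point of
$\pi(E_Y)$ lies in $E_Y$. Each of these fibres meets $S_Y$, because
$\pi(E_Y)\subseteq S=\pi(S_Y)$. So $S_Y\cap E_Y$ maps onto $\pi(E_Y)$, and hence
has an irreducible component $J$ which dominates $T$. Put
$\beta\coloneqq\coeff_J\Gamma_{E_Y}$. Lemma~\ref{lem-adjunction},
Lemma~\ref{lem-tower} and $\mcH(d-1)$ give in turn
\[ t\,\nn(S)\le\beta\,\nn(J)\le\beta\,\nn(J/T)\,\nn(T)\le C_{d-1}\,\nn(T).
\qedhere \]
\end{proof}


\section{\bf Proof of main results}

\subsection{Horizontal divisors}

Theorem~\ref{thm-horizontal} is the case of $\mcH(d)$ in which $S$ lies on $X$.
As $\mcH(0)$ holds, it follows by induction from the next result.

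\begin{theorem}\label{thm-induction}
Let $d\in\NN$. If $\mcH(d-1)$ holds, then $\mcH(d)$ holds with
$C_d=2R_dC_{d-1}$.
\end{theorem}

\begin{proof}
Let $(X,B+\bM)\to Z$ and $S$ be as in $\mcH(d)$. Passing to the generic fibre,
we can assume that $Z=\spec k$. Then $X$ is projective, $1\le\dim X\le d$, and
$\nn(X)=1$. By Lemma~\ref{lem-tower}, $\nn(U)=1$ for every variety $U$
dominated by a birational model of $X$. We denote a prime divisor and its
birational transforms by the same letter.

We can assume that $b\coloneqq1-a(S,X,B+\bM)$ is positive. Suppose that
$b\,\nn(S)>C_d$, and fix a rational number $0<t<b$ such that
\begin{equation}\label{eq-assume}
t\,\nn(S)>C_d.
\end{equation}

\medskip
\emph{Step~1}.
In this step, we use induction to rule out fibrations on which $S$ is
horizontal.

Let $(V,\Delta)$ be a projective klt $\QQ$-pair such that $V$ is birational to
$X$, $S$ is a divisor on $V$, and $\Delta\ge tS$. Let $V\to U$ be a contraction
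such that $-(K_V+\Delta)$ is nef$/U$ and $S$ is horizontal$/U$. We claim that
$U=\spec k$. If not, taking $-(K_V+\Delta)$ as the nef part makes $V\to U$ a
generalised log Calabi-Yau fibration of relative dimension $\le d-1$. Then
Lemma~\ref{lem-tower} and $\mcH(d-1)$ give
\[ t\,\nn(S)\le t\,\nn(S/U)\le C_{d-1}, \]
which contradicts \eqref{eq-assume}.

\medskip
\emph{Step~2}.
Call a projective $\QQ$-factorial klt $\QQ$-pair $(V,\Delta)$ \emph{admissible}
if
\begin{itemize}
\item $V$ is a birational model of $X$ on which $S$ is a big divisor, and
\item $K_V+\Delta\sim_{\QQ}0$ and $\Delta\ge tS$.
\end{itemize}
In this step, we construct an admissible pair.

Let $\mu\colon W\to X$ be a log resolution to which $\bM$ descends and on which
$S$ is a divisor. Write $B_W=B^+-B^-$, where $B^+,B^-\ge0$ have no common
component. Then $B^-$ is exceptional$/X$, $\coeff_SB^+=b$, and
\[ K_W+B^++\bM_W\sim_{\RR}B^-. \]
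Fix $0<\delta<b-t$. We check that $B^--\delta S$ is not pseudo-effective.
Suppose that it is, and let $H$ be ample on $X$. For each $\epsilon>0$, the
divisor $B^--\delta S+\epsilon\mu^*H$ is big, so it is $\RR$-linearly equivalent
to some $G\ge0$. Then $G+\delta S-B^-$ is numerically trivial over $X$ and has
effective pushdown, so it is effective by the negativity lemma. As $S$ is not a
component of $B^-$, it follows that
\[ 0\le G-B^-\sim_{\RR}\epsilon\mu^*H-\delta S. \]
Letting $\epsilon\to0$, we find that $-S$ is pseudo-effective, which is absurd.

Hence we can choose a small ample $\RR$-divisor $A\ge0$ such that
\[ L\coloneqq B^--\delta S+A \]
has rational coefficients and is not pseudo-effective. The divisor
\[ L-K_W-(B^+-\delta S)\sim_{\RR}\bM_W+A \]
is ample. The coefficients of $B^+-\delta S$ lie in $[0,1]$, and that of $S$ is
$>t$. Slightly decreasing the positive ones, we get a klt $\QQ$-pair
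$(W,\Theta_0)$ with $\Theta_0\ge tS$ such that $L-K_W-\Theta_0$ is ample. Adding
a general member of this ample $\QQ$-divisor to $\Theta_0$ gives a klt
$\QQ$-pair $(W,\Theta)$ with
\[ \Theta\ge tS\quad\text{and}\quad K_W+\Theta\sim_{\QQ}L. \]

By Theorem~\ref{thm-mmp}(1), some $(K_W+\Theta)$-MMP $\phi\colon W\bir V$ ends
with a Mori fibre space $V\to U$. The divisor
\[ \delta\,\phi_*S\sim_{\RR}-(K_V+\phi_*\Theta)+\phi_*(B^-+A) \]
is big$/U$, being the sum of an ample$/U$ divisor and an effective one. Since
$\dim U<\dim V$, this shows that $S$ is not contracted by $\phi$ and is
horizontal$/U$. By Step~1, $U=\spec k$. So $S$ is big on $V$ and
$-(K_V+\phi_*\Theta)$ is ample. Adding a general member of the latter to
$\phi_*\Theta$ gives an admissible pair.

\medskip
\emph{Step~3}.
In this step, we find an admissible pair whose underlying variety has Picard
number one and is $\frac12$-lc away from $S$.

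For a klt variety $V$, let $\mcE(V)$ be the set of prime divisors $E$ over $V$
with
\[ a(E,V,0)<\tfrac12. \]
These divisors are exceptional$/V$, and there are finitely many of them
\cite[Proposition~2.36]{KM98}. Choose an admissible pair $(V,\Delta)$ for which
the cardinality of $\mcE(V)$ is minimal.

As $K_V\sim_{\QQ}-\Delta$ is not pseudo-effective, some $K_V$-MMP ends with a
Mori fibre space. By Theorem~\ref{thm-mmp} and the remarks following it, this
MMP preserves admissibility and does not enlarge $\mcE(V)$. So we can assume
that $V$ itself carries a Mori fibre structure $V\to U$. Being big, $S$ is
horizontal$/U$, so $U=\spec k$ by Step~1. Thus $V$ has Picard number one.

Given a subset $\mcF\subseteq\mcE(V)$, let $\pi\colon Y\to V$ extract exactly
$\mcF$, as in Theorem~\ref{thm-mmp}(2). Then
\[ K_Y+\Lambda=\pi^*K_V,\qquad
\Lambda\coloneqq\sum_{E\in\mcF}\big(1-a(E,V,0)\big)E\ge0. \]
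Every prime divisor $P$ over $Y$ satisfies
$a(P,Y,0)\ge a(P,Y,\Lambda)=a(P,V,0)$, and the members of $\mcF$ are divisors on
$Y$. Therefore
\begin{equation}\label{eq-drop}
\mcE(Y)\subseteq\mcE(V)\setminus\mcF.
\end{equation}

We claim that the centre on $V$ of every $E\in\mcE(V)$ is contained in $S$. If
this fails for $E$, take $\mcF=\{E\}$. Then $\pi^*S$ equals the birational
transform of $S$, which is therefore big. So $(Y,\Lambda+\pi^*\Delta)$ is
admissible, and \eqref{eq-drop} contradicts the choice of $(V,\Delta)$.

\medskip
\emph{Step~4}.
In this step, we find a subvariety of $S$ with few geometric components and
finish the proof.

Since $V$ has Picard number one and $\Delta\ge tS$, we have
$-K_V\equiv\Delta\equiv\lambda S$ for some $\lambda\ge t$. Take
$\pi\colon Y\to V$ as in Step~3, with $\mcF=\mcE(V)$. By \eqref{eq-drop}, $Y$ is
$\frac12$-lc. Moreover,
\[ D\coloneqq\Lambda+\lambda\pi^*S\equiv-K_Y. \]
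The components of $D$ are $S$, with coefficient $\lambda$, and the members of
$\mcE(V)$, with coefficients $>\frac12$.

In particular $K_Y$ is not pseudo-effective, so some $K_Y$-MMP ends with a Mori
fibre space $Y'\to U'$, and $Y'$ is again $\frac12$-lc. The pushdown
$D'\equiv-K_{Y'}$ of $D$ is ample$/U'$, so it has a horizontal$/U'$ component
$P$. As $\nn(U')=1$, Lemmas~\ref{lem-tower} and~\ref{lem-bab} give
\[ \coeff_PD\cdot\nn(P)\le\coeff_PD'\cdot\nn(P/U')\le R_d. \]
If $P=S$, then $t\,\nn(S)\le R_d\le C_d$, contrary to \eqref{eq-assume}. Hence
$P\in\mcE(V)$ and $\nn(P)\le2R_d$.

Let $T$ be the centre of $P$ on $V$. Then $\nn(T)\le\nn(P)\le2R_d$ by
Lemma~\ref{lem-tower}, and $T\subseteq S$ by Step~3. The identity
$(V,\Delta)\to V$ is a Fano type log Calabi-Yau fibration, because $V$ is klt.
Applying Proposition~\ref{prop-local} to it, we get
\[ t\,\nn(S)\le C_{d-1}\,\nn(T)\le2R_dC_{d-1}=C_d. \]
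This contradicts \eqref{eq-assume}.
\end{proof}

\subsection{Vertical divisors}

\begin{proof}[Proof of Theorem~\ref{thm-vertical}]
Shrinking $Z$ around the generic point of $T$, we can find regular functions on
$Z$ which restrict to a transcendence basis of $K(T)/k$. They define a morphism
$Z\to\mathbb A^{\dim T}_k$. Replace $X,Z,S,T$ by their generic fibres over this
affine space, and $k$ by its function field. The hypotheses and the number
$\nn(S/T)$ are unchanged. So we can assume that $T$ is a closed point and
$\dim X\le d+1$. Taking a small $\QQ$-factorialisation, we can also assume that
$X$ is $\QQ$-factorial.

Take $Z$ affine, and let $(X,\Omega)$ be a klt $\QQ$-pair with $-(K_X+\Omega)$
ample. For a small rational $\epsilon>0$, let $A$ be a general member of the
ample divisor $-(K_X+\Omega)-\epsilon S$. Then $(X,\Omega+A)$ is klt with
big$/Z$ boundary, and $K_X+\Omega+A\sim_{\QQ}-\epsilon S$ is
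pseudo-effective$/Z$ because $S$ is vertical$/Z$. By Theorem~\ref{thm-mmp}(1),
some $(-S)$-MMP over $Z$ ends with a minimal model. It does not contract $S$,
by the negativity lemma, and it preserves the hypotheses. So we can assume that
$-S$ is nef$/Z$.

The fibre of $X\to Z$ over $T$ is connected and contains $S$. If it had another
irreducible component, it would contain a curve which meets $S$ without lying
in $S$, and $-S$ would be negative on that curve. Hence the fibre is supported
on $S$. Since $\mcH(d)$ holds, Proposition~\ref{prop-local} gives
$t\,\nn(S)\le C_d\,\nn(T)$. Finally, $\nn(S)=\nn(S/T)\,\nn(T)$ by
Lemma~\ref{lem-tower}, so $t\,\nn(S/T)\le C_d$.
\end{proof}

\subsection{Residue degree}

\begin{proof}[Proof of Theorem~\ref{thm-residue}]
Let $S$ be a prime divisor over $X$ with centre $x$ and $a(S,X,B)<1$. By
Lemma~\ref{lem-tower}, $[k(x):k]\le\nn(S)$. Applying $\mcH(d)$ to
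$(X,B)\to\spec k$, we get
\[ \big(1-a(S,X,B)\big)\,[k(x):k]\le C_d. \]
Now let $a(S,X,B)$ tend to $\mld_x(X,B)\le t$.
\end{proof}


\end{document}
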